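\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Self-affine measures with consecutive collinear digits]{Spectrality of self-affine measures with consecutive collinear digits: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{M,\D}$ be the self-affine measure given by an expanding matrix $M\in M_n(\Z)$ and the digits $\D=\{0,1,\dots,q-1\}v$. Liu and Luo showed that $\mu_{M,\D}$ is spectral when $q$ divides the determinant of $M$ on the invariant subspace generated by $v$. Their proof rests on the theorem of Dutkay, Haussermann and Lai on Hadamard triples. We give a short proof that uses neither that theorem nor the theory of invariant sets behind it. The key step merges the terms of a trigonometric polynomial, two at a time, until only one is left. We also obtain the criteria of Liu and Luo for infinite orthogonal families, and their converse statements.
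\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis of the form $E(\Lambda)=\{e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda\}$, and $\Lambda$ is then a \emph{spectrum} of $\mu$. The subject goes back to Fuglede \cite{Fu}, who conjectured that the sets carrying such a basis are exactly the translational tiles. Tao \cite{Tao} disproved this in high dimensions. Jorgensen and Pedersen \cite{JP} found the first singular continuous examples, among Cantor measures.

Let $M\in M_n(\Z)$ be \emph{expanding}, that is, with all eigenvalues outside the closed unit disc, and let $\D\subset\Z^n$ be finite. The \emph{self-affine measure} $\mu_{M,\D}$ is the unique probability measure that equals the average of its images under the maps $x\mapsto M^{-1}(x+d)$, $d\in\D$ \cite{Hu}. Consecutive digits on the line were treated by Dai, He and Lai \cite{DHLai} and by Dai, He and Lau \cite{DHLau}, and two digits in the plane by Li and Wen \cite{LiWen}. Liu and Luo \cite{LL} considered, in every dimension,
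\[
\D=\{0,1,\dots,q-1\}v,\qquad q\ge2,\quad v\in\Z^n\setminus\{0\}.
\]
Let $V$ be the span of $v,Mv,\dots,M^{n-1}v$, let $r=\dim V$, and let $M_1$ be a matrix of the restriction of $M$ to $V$. In \cite{LL}, $M_1$ is introduced as the upper left $r\times r$ block of a block upper triangular matrix $BMB^{-1}$, where $B$ is unimodular and $Bv\in\Z^r\times\{0\}$. Then $BV=\R^r\times\{0\}$, so the two descriptions agree up to similarity. The results of Liu and Luo are the following.

\begin{thm}\label{thm1}
Let $M$, $\D$ and $M_1$ be as above.

(i) If $\gcd(q,\det M_1)>1$, then $L^2(\mu_{M,\D})$ contains infinitely many mutually orthogonal exponentials.

(ii) If $q\mid\det M_1$, then $\mu_{M,\D}$ is spectral.
\end{thm}

\begin{thm}\label{thm2}
If $M_1$ has characteristic polynomial $x^r+c$, then the conditions in Theorem \ref{thm1}(i) and (ii) are also necessary.
\end{thm}

Theorem \ref{thm2} applies in particular when $v$ is an eigenvector of $M$. Its hypothesis cannot be dropped for part (i), by an example of Wang and Tang \cite{WT}.

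The difficulty lies in Theorem \ref{thm1}(ii). Liu and Luo exhibit a Hadamard triple and then invoke the theorem of Dutkay, Haussermann and Lai \cite{DHL} that every such triple generates a spectral measure. The proof of that theorem turns on the periodic zero set
\begin{equation}\label{Z}
\cZ=\{\xi\in\R^n:\hat\mu_{M,\D}(\xi+k)=0\text{ for all }k\in\Z^n\}.
\end{equation}
If $\cZ$ is empty, a spectrum can be built directly. The hard part is to deal with the possibility that it is not. For this, \cite{DHL} uses the structure theory of invariant sets of Cerveau, Conze and Raugi \cite{CCR}, a quasi-product decomposition of the digits in the manner of Lagarias and Wang \cite{LW}, and an induction on the dimension. We know of no earlier proof of Theorem \ref{thm1}(ii) that avoids this theory.

In this paper we replace all three ingredients by a direct proof that $\cZ$ is empty in suitable coordinates. Some trigonometric polynomial with positive coefficients vanishes on $\cZ$. It still vanishes there after we delete the last base-$M$ digit of each frequency, and the digits may be taken from \emph{any} complete residue system of integers. A lemma on carrying shows that suitable choices make any two frequencies coincide. We are eventually left with a single exponential, which vanishes nowhere. The proof is self-contained. It uses the special form of $\D$ and does not give the general theorem of \cite{DHL}.

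To our knowledge, the new parts are this argument (Proposition \ref{empty}) and the proof of Lemma \ref{digits}. Merging two states at a time is the classical way to synchronize an automaton \cite{Ce}, and trigonometric polynomials play a related role in the study of self-affine tiles \cite{GH,LW}. For irreducible characteristic polynomials, a stronger form of Lemma \ref{digits} is known as a consequence of \cite{LW}. The direct proofs in \cite{ADJ,AZ} use larger digit sets, which do not suit our purpose. The remaining steps are known, and we include their proofs. The passage from $\cZ=\emptyset$ to a spectrum is due to \cite{DHL}; we use the dominated convergence argument of Strichartz \cite{St}, as in Li and Wang \cite{LiWang}. Theorem \ref{thm1}(i) is an instance of a criterion of Li \cite{Li}. For Theorem \ref{thm2}(ii) we follow \cite{LL} and \cite{DHLau}.

Section 2 fixes the coordinates and notation, and Section 3 contains the proofs.

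\section{Preliminaries}

Write $\mu=\mu_{M,\D}$, $e(t)=e^{2\pi it}$ and $\hat\mu(\xi)=\int e(\langle x,\xi\rangle)\,d\mu(x)$. Let $M^*$ be the transpose of $M$. With $\delta_F$ denoting the uniform probability measure on a finite set $F$, we have
\[
\mu=\delta_{M^{-1}\D}*\delta_{M^{-2}\D}*\cdots.
\]
Let $\mu_L$ be the convolution of the first $L$ factors. The function $m_q(t)=\frac1q\sum_{k=0}^{q-1}e(kt)$ has zero set $\frac1q\Z\setminus\Z$, and
\begin{equation}\label{prod}
\hat\mu(\xi)=\hat\mu_L(\xi)\,\hat\mu(M^{*-L}\xi),\qquad
\hat\mu_L(\xi)=\prod_{j=1}^Lm_q(\langle M^{-j}v,\xi\rangle).
\end{equation}
Since $\hat\mu(M^{*-L}\xi)\to1$, the zeros of $\hat\mu$ are exactly those of the functions $\hat\mu_L$. The family $E(\Lambda)$ is orthogonal in $L^2(\mu)$ if and only if $\hat\mu$ vanishes at all differences of distinct points of $\Lambda$.

\begin{lem}[\cite{JP}]\label{Q}
Let $\nu$ be a compactly supported probability measure, and let $E(\Lambda)$ be orthogonal in $L^2(\nu)$. Then $\sum_{\lambda\in\Lambda}|\hat\nu(\xi+\lambda)|^2\le1$, with equality for all $\xi$ if and only if $\Lambda$ is a spectrum of $\nu$.
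\end{lem}

\begin{proof}
The sum is the squared norm of the projection of $e(-\langle\cdot,\xi\rangle)$ onto the closed span of $E(\Lambda)$. By the Stone--Weierstrass theorem, these unit vectors span a dense subspace of $L^2(\nu)$.
\end{proof}

Let $\Gamma$ be the group generated by $v,Mv,M^2v,\dots$. It is an $M$-invariant lattice in $V$. Since $\Gamma=\Z v+M\Gamma$, the group $\Gamma/M\Gamma$ is cyclic and generated by $v$. Its order is
\[
N=|\det M_1|.
\]
The measure $\mu$ is carried by $V$, and the exponentials on $V$ are exactly the restrictions of those on $\R^n$. By working in $V$ with a basis of $\Gamma$, we may therefore assume in both theorems that
\begin{equation}\label{normal}
r=n,\qquad M_1=M,\qquad \Gamma=\Z^n.
\end{equation}
Then $M^{-1}v$ has order $N$ modulo $\Z^n$, so we can fix $\alpha\in\Z^n$ with
\begin{equation}\label{alpha}
\langle M^{-1}v,\alpha\rangle\in\tfrac1N+\Z.
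\end{equation}

\begin{defi}
An \emph{expansion} of $z\in\Gamma$ is a sequence of integers $(d_j)_{j\ge0}$ such that
\[
z-\sum_{j<L}d_jM^jv\in M^L\Gamma\qquad\text{for every }L.
\]
Its \emph{support} is $\{j:d_j\ne0\}$. It is \emph{standard} if $0\le d_j<N$ for all $j$, and \emph{admissible} if no nonzero $d_j$ is divisible by $N$.
\end{defi}

Once $d_0,\dots,d_{L-1}$ are chosen, $d_L$ is determined modulo $N$ and may be any integer in its class. So every $z$ has a unique standard expansion, and every initial segment of an expansion can be completed with standard digits. If the support is finite, then $z=\sum d_jM^jv$, because $M^{-L}\to0$ forces $\bigcap_LM^L\Gamma=\{0\}$.

\section{Main results}

We begin with the lemma on carrying. It holds for every pair $(M,v)$, with or without \eqref{normal}. The idea is that a nonzero admissible digit stays admissible when a multiple of $N$ is added to it, so such digits can absorb an unwanted remainder.

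\begin{lem}\label{digits}
Every $z\in\Gamma$ has an admissible expansion with finite support.
\end{lem}

\begin{proof}
Let $(c_j)$ be the standard expansion of $Nv$, and let $\sigma$ be its support. Then $\sigma\neq\emptyset$ and $c_0=0$.

\smallskip
\emph{Step 1: we may assume that $\gcd\sigma=1$.} Put $s=\gcd\sigma$, and let $\Gamma'$ be the group generated by $v,M^sv,M^{2s}v,\dots$. The points $M^{-L}(Nv-\sum_{j<L}c_jM^jv)$ of $\Gamma$ are bounded, since $\sum_j\|M^{-j}\|<\infty$. Hence they coincide for two multiples $L=a<b$ of $s$, which means that
\[
Nv-\sum_{j<b}c_jM^jv=M^{b-a}\Big(Nv-\sum_{j<a}c_jM^jv\Big).
\]
Thus $Nv\in M^s\Gamma'$. As $M^s\Gamma'\subset M\Gamma$, the order of $v$ in $\Gamma'/M^s\Gamma'$ is again $N$. Inserting zeros turns an expansion for $(M^s,v)$ into one for $(M,v)$, so the standard expansion of $Nv$ for $(M^s,v)$ has support $\sigma/s$. Finally, $z=\sum_{i<s}M^iz_i$ with $z_i\in\Gamma'$, and expansions of the $z_i$ for $(M^s,v)$ interlace to give an expansion of $z$. So it suffices to treat $(M^s,v)$.

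\smallskip
\emph{Step 2: carrying.} To each initial segment $(d_0,\dots,d_{L-1})$ of an admissible expansion of $z$, attach the group generated by the vectors $M^jv$ with $j<L$ and $d_j\ne0$. Increasing chains of subgroups of $\Z^n$ stabilize, so we can fix a segment whose group $H$ is maximal. A \emph{continuation} will mean an admissible expansion of $z$ that begins with this segment. Let $J$ be the set of $j\ge L$ that lie in the support of some continuation. By maximality,
\begin{equation}\label{inH}
M^jv\in H\qquad(j\in J).
\end{equation}
If $J$ is empty we are done, so assume it is not. We claim that $J+\sigma\subset J$.

For $i\in J$, take a continuation with $d_i\ne0$. Keep its digits before position $i$, replace $d_i$ by $d_i-N$, and complete with standard digits. This is another continuation. The difference of the two is an expansion $\rho_i$ of $0$, supported in $J$, whose first nonzero digit is $N$, at position $i$.

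Now let $j\in J$, and start from the expansion of $NM^jv$ whose only nonzero digit is $N$, at position $j$. For each $i\in J$ in increasing order, subtract the multiple of $\rho_i$ that brings the $i$th digit into $\{0,\dots,N-1\}$. The support stays in $J$, and each digit changes only finitely often. In the limit we obtain the standard expansion of $NM^jv$, which is $(c_i)$ shifted by $j$ places. Hence $j+\sigma\subset J$.

\smallskip
\emph{Step 3: absorbing the remainder.} Since $\gcd\sigma=1$, the claim shows that $J$ contains all integers $j\ge K$, for some $K\ge L$. Take any continuation $(d_j)$ and write
\[
z=\sum_{j<K}d_jM^jv+\sum_{j\ge K}b_jM^jv
\]
with integers $b_j$, almost all zero. Replace each $b_j$ by its residue in $\{0,\dots,N-1\}$. By \eqref{inH}, this changes the right side by an element of $NH$. By the definition of $H$, we can restore equality by adding multiples of $N$ to the nonzero digits among $d_0,\dots,d_{L-1}$. The resulting expansion is admissible and has finite support.
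\end{proof}

From now on we assume \eqref{normal}.

\begin{prop}\label{empty}
If $q\mid N$, then the set $\cZ$ in \eqref{Z} is empty.
\end{prop}

\begin{proof}
Call a nonempty finite set $S\subset\Z^n$ \emph{null} if there are numbers $a_k>0$ such that
\[
P(\xi)=\sum_{k\in S}a_ke(\langle k,\xi\rangle)
\]
vanishes on $\cZ$. Integer translates of null sets are null. It suffices to find a null set with one element.

\smallskip
\emph{Step 1: there is a null set.} Let $\psi\ge0$ be continuous, compactly supported, and positive on the support of $\mu$. The numbers $a_k=\int\psi(x-k)\,d\mu(x)$, $k\in\Z^n$, are nonnegative, almost all are zero, and $a_0>0$. If $\xi\in\cZ$, then $\int\varphi(x)e(\langle x,\xi\rangle)\,d\mu(x)=0$ for every $\Z^n$-periodic trigonometric polynomial $\varphi$, hence for every continuous $\Z^n$-periodic $\varphi$. The choice
\[
\varphi(x)=\sum_{k\in\Z^n}\psi(x-k)\,e(\langle k-x,\xi\rangle)
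\]
gives $\sum_ka_ke(\langle k,\xi\rangle)=0$.

\smallskip
\emph{Step 2: deleting a digit preserves null sets.} Let $\A\subset\Z$ be any complete residue system modulo $N$. Each $k\in\Z^n$ can be written uniquely as
\[
k=d(k)v+M\tau_\A(k),\qquad d(k)\in\A,\quad\tau_\A(k)\in\Z^n.
\]
Let $S$ be null, with polynomial $P$, and fix $\xi\in\cZ$. For $d\in\A$ put
\[
p_d=\sum_{k\in S,\ d(k)=d}a_k\,e(\langle\tau_\A(k),\xi\rangle).
\]
We show that $\sum_dp_d=0$, which proves that $\tau_\A(S)$ is null.

For $0\le l<N$, let $\eta_l=M^{*-1}(\xi+l\alpha)$ and $t_l=\langle v,\eta_l\rangle$. By \eqref{alpha}, $t_l\equiv t_0+l/N\pmod1$. For all $k\in\Z^n$, \eqref{prod} gives
\[
0=\hat\mu(\xi+l\alpha+M^*k)=m_q(t_l)\,\hat\mu(\eta_l+k).
\]
So whenever $m_q(t_l)\ne0$, we have $\eta_l\in\cZ$ and therefore
\begin{equation}\label{dft}
0=P(\eta_l)=\sum_{d\in\A}p_d\,e(dt_l).
\end{equation}
If $t_0\in\frac1N\Z$, then some $t_l$ is an integer, and \eqref{dft} for this $l$ reads $\sum_dp_d=0$. Otherwise no $t_l$ lies in $\frac1N\Z\supset\frac1q\Z$, so \eqref{dft} holds for every $l$. Then the vector $(p_de(dt_0))_{d\in\A}$ has zero Fourier transform on $\Z/N\Z$, and every $p_d$ is zero.

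\smallskip
\emph{Step 3: merging.} Let $S$ be a null set of least cardinality, and suppose that it has more than one element. After a translation, it contains $0$ and some $z\ne0$. By Lemma \ref{digits}, $z=\sum_{j=0}^Ld_jM^jv$ with each $d_j$ either zero or not divisible by $N$. Hence there is a complete residue system $\A_j$ containing both $0$ and $d_j$. The map $\tau_{\A_L}\circ\dots\circ\tau_{\A_0}$ sends both $0$ and $z$ to $0$. By Step 2, the image of $S$ is a smaller null set, a contradiction.
\end{proof}

\begin{exam}
It matters that the residue system may vary. Let $M=\left[\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right]$ and $v=(1,0)^t$, so that $N=2$. Under the single map $\tau_{\{0,1\}}$, the point $2v$ ends at the fixed point $(0,1)^t$ and never meets $0$. But $2v=M^2v-M^3v$, so three applications of $\tau_{\{0,1\}}$ followed by one of $\tau_{\{0,-1\}}$ send $2v$ to $0$.
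\end{exam}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $g=\gcd(q,N)$ and $u=(N/g)\alpha$, so that $\langle M^{-1}v,u\rangle\in\frac1g+\Z$.

(i) For $0\le i<j$ we have
\[
\langle M^{-i-1}v,\,M^{*i}u-M^{*j}u\rangle\in\tfrac1g+\Z.
\]
This is a zero of $m_q$ if $g>1$. By \eqref{prod}, the exponentials with frequencies $u,M^*u,M^{*2}u,\dots$ are mutually orthogonal.

(ii) Now $g=q$. Say that a subset of $\Z^n$ has \emph{level} $L$ if it has $q^L$ points and $\hat\mu_L$ vanishes at the difference of any two of them. Such a set is a spectrum of $\mu_L$, since $\mu_L$ has at most $q^L$ atoms. The function $\hat\mu_L$ is $M^{*L}\Z^n$-periodic, and $m_q(\langle M^{-L-1}v,\,lM^{*L}u\rangle)=m_q(l/q)=0$ for $0<|l|<q$. So if $F$ has level $L$, then
\begin{itemize}
\item[(a)] moving the points of $F$ by vectors of $M^{*L}\Z^n$ gives another set of level $L$;
\item[(b)] $F+\{0,\dots,q-1\}M^{*L}u$ contains $F$ and has level $L+1$.
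\end{itemize}

The function $\eta\mapsto\sup_{k\in\Z^n}|\hat\mu(\eta+k)|$ is periodic and lower semicontinuous, and it is positive by Proposition \ref{empty}. Hence it exceeds $2\varepsilon$ everywhere, for some $0<\varepsilon<1/2$. We construct sets $\{0\}=\Lambda_0\subset\Lambda_1\subset\cdots$ of levels $0=L_0<L_1<\cdots$ such that
\begin{equation}\label{lower}
|\hat\mu(M^{*-L_i}\lambda)|>2\varepsilon\qquad(\lambda\in\Lambda_i).
\end{equation}
Given $\Lambda_{i-1}$, choose $L_i>L_{i-1}$ so large that the inequality holds for all $\lambda\in\Lambda_{i-1}$. This is possible because $\hat\mu(0)=1$. Enlarge $\Lambda_{i-1}$ to a set of level $L_i$ by (b), and then move each new point by (a) so that it satisfies the inequality too.

Let $\Lambda=\bigcup_i\Lambda_i$. By \eqref{prod}, $E(\Lambda)$ is orthogonal in $L^2(\mu)$. Fix $\xi\in\R^n$. Since $\hat\mu$ is uniformly continuous and $M^{*-L_i}\xi\to0$, \eqref{lower} shows that for large $i$ we have $|\hat\mu(M^{*-L_i}(\xi+\lambda))|\ge\varepsilon$ for all $\lambda\in\Lambda_i$. By \eqref{prod},
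\[
\mathbf 1_{\Lambda_i}(\lambda)\,|\hat\mu_{L_i}(\xi+\lambda)|^2\le\varepsilon^{-2}|\hat\mu(\xi+\lambda)|^2\qquad(\lambda\in\Lambda).
\]
By Lemma \ref{Q}, the left side has sum $1$ over $\Lambda$ and the right side is summable. As $i\to\infty$, the left side tends to $|\hat\mu(\xi+\lambda)|^2$ for each $\lambda$. Dominated convergence gives $\sum_{\lambda\in\Lambda}|\hat\mu(\xi+\lambda)|^2=1$, so $\Lambda$ is a spectrum of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $M^n=-cI$ and $N=|c|$. Thus the numbers $t_j(\xi)=\langle M^{-j}v,\xi\rangle$ satisfy $t_j=-c\,t_{j+n}$.

(i) Suppose that $\gcd(q,c)=1$. Then $m_q(t_{j+n})=0$ implies $m_q(t_j)=0$, so every zero of $\hat\mu$ is a zero of $\hat\mu_n$. Exponentials that are orthogonal in $L^2(\mu)$ are therefore orthogonal in $L^2(\mu_n)$, and there are at most $q^n$ of them.

(ii) Suppose that $q\nmid c$, and write $q=gq'$ with $g=\gcd(q,c)$ and $q'>1$. The identity $m_q(t)=m_g(t)\,m_{q'}(gt)$ splits the $(n+1)$st convolution factor of $\mu$ in two. It gives $\mu=\nu*\nu'$, where $\hat\nu'(\xi)=m_{q'}(gt_{n+1}(\xi))$ and $\nu$ retains all the other factors.

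If $\hat\nu'(\xi)=0$, then $t_{n+1}(\xi)=a/q$ with $a\in\Z$ and $q'\nmid a$. Since $c/g$ is coprime to $q'$, the number $t_1(\xi)=-(c/g)a/q'$ is a zero of $m_q$, and so $\hat\nu(\xi)=0$. Hence $\hat\mu$ and $\hat\nu$ have the same zeros.

Let $E(\Lambda)$ be orthogonal in $L^2(\mu)$, and so also in $L^2(\nu)$. By translating $\Lambda$ we may assume that $0\in\Lambda$. Choose $\xi$ near $0$ with $\hat\nu(\xi)\ne0$ and $|\hat\nu'(\xi)|<1$. Then
\[
\sum_{\lambda\in\Lambda}|\hat\mu(\xi+\lambda)|^2<\sum_{\lambda\in\Lambda}|\hat\nu(\xi+\lambda)|^2\le1,
\]
and $\Lambda$ is not a spectrum of $\mu$, by Lemma \ref{Q}.
\end{proof}

\end{document}
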